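# A short proof that the scattering matrix determines the edge potentials of a graphene quantum graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando, Isozaki, Korotyaev and Morioka showed that the scattering matrix on an interval of energies determines a finitely supported perturbation of the symmetric edge potentials on the hexagonal lattice. We give a short constructive proof that uses no Dirichlet-to-Neumann map, radiation condition or special solutions. Polynomial division gives the Green function in a half-plane. Two terms of a Neumann series, with the theorems of Liouville and Borg, then give the potentials one layer at a time.

## 1. Introduction

Let $\Gamma$ be the hexagonal lattice, with vertex set $V$ and each edge identified with $[0,1]$. A *symmetric potential* is a real $q\in L^2(0,1)$ with $q(z)=q(1-z)$. Fix a known symmetric potential $q_0$. Suppose each edge $e$ carries a symmetric potential $q_e$, with $q_e=q_0$ for all but finitely many $e$.

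Let $H=-d^2/dz^2+q_e$ on $L^2(\Gamma)$ with Kirchhoff conditions: $u$ is continuous, and the sum $\partial u(x)$ of its outgoing derivatives vanishes at each vertex $x$. Let $H_0$ be the operator with $q_0$ on every edge. The scattering matrix $S(\lambda)$ of this pair is recalled in §2.

**Theorem.** *Let $I\subset\sigma_{\rm ess}(H)$ be an open interval, or any set of positive measure. Then $S(\lambda)$, given for almost every $\lambda\in I$, determines every $q_e$. Given a finite set containing the perturbed edges, the $q_e$ are reconstructed by the procedure of §§3–5.*

This contains Theorem 1.1 ($q_0=0$) and Theorem 1.2 (general $q_0$) of [1]. The reconstruction in [1] also starts from a bound on the support, and also uses analytic continuation.

### Previous proofs

The theorem for intervals is due to Ando, Isozaki, Korotyaev and Morioka [1], with a shorter account in [2]. The proofs known to me have two stages.

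1. One shows that $S(\lambda)$ determines the Dirichlet-to-Neumann map of a finite domain. Following [4, 5], this uses limiting absorption in Besov spaces, microlocal radiation conditions, a Rellich theorem, exterior boundary value problems and layer potentials.
2. One solves partial-data boundary problems in a parallelogram, following Curtis and Morrow [10], to obtain solutions vanishing on one side of a line. Their values give the Dirichlet spectra of the edges, and Borg's theorem applies.

Wu, Yang and Bondarenko [17] pointed out a difficulty in the second stage of [1, 2]: the coefficients of the vertex equation depend on the unknown potentials. They gave an edge-by-edge version for the square lattice. The most recent proof I know is that of Ando et al. [3]. It treats square and hexagonal lattices, and also $\delta$-couplings, which we do not consider. It quotes the first stage from [7].

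### What is new

We replace both stages.

- The Green function $G(x,y)$, for vertices in a half-plane beyond the perturbation, is the free one minus a finite linear combination of scattering amplitudes (§3).
- The expressions $1/G(x,x)$ and $G(x,y)/(G(x,x)G(y,y))$ give the coefficients of the vertex equation up to an exponentially small error. By Liouville's theorem this error loses no information (§4).

No result of [1–5, 7, 17] is used in the proof. The same argument covers the square and triangular lattices (§6).

Several ingredients have known sources. The reduction to vertices is standard [14]. Lemma 1 is the algebraic step in Rellich-type theorems [4, 12]. Lemma 4 adapts Bennewitz's proof [6] of Simon's local Borg–Marchenko theorem [16]. The induction follows the "infection" rule of Burgarth and Maruyama [9], and isolates the last unknown edge at a vertex by subtraction, as in [3, 17].

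### Classical facts used

Write $\lambda=k^2$ with $\tau=\operatorname{Im}k\ge0$. For a symmetric potential $q$, let $\varphi(z,\lambda)$ solve $-\varphi''+q\varphi=\lambda\varphi$ with $\varphi(0)=0$, $\varphi'(0)=1$. Put
$$s(\lambda)=\varphi(1,\lambda),\qquad c(\lambda)=\varphi'(1,\lambda).$$
These are entire functions without common zeros. The zeros of $s$ are the Dirichlet eigenvalues of $q$.

**(A)** [15, Ch. 1] For $|k|\ge1$,
$$s=\frac{\sin k}{k}+O(|k|^{-2}e^{\tau}),\qquad c=\cos k+O(|k|^{-1}e^{\tau}).$$

**(B)** (Borg [8]; see [15, Ch. 3].) A symmetric potential is determined by its Dirichlet eigenvalues.

**(C)** [11, Ch. 2] An analytic function on the upper half-plane $\mathbb C_+$ that is a quotient of bounded analytic functions has finite boundary values almost everywhere. It is determined by these values on any set of positive measure. This applies to linear combinations of analytic maps $\mathbb C_+\to\mathbb C_+$.

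The explicit formulas in §5 also use the Gelfand–Levitan equation, which is stated there.

## 2. The Green function and the scattering matrix

The brackets $\langle\cdot,\cdot\rangle$ denote the *bilinear* pairings $\sum_V fg$ and $\int_\Gamma uw$. The subscript $0$ refers to $H_0$.

### Reduction to the vertices

Suppose no $s_e(\lambda)$ vanishes. A function $f$ on $V$ has a unique continuous extension $Ef$ solving $-u''+q_eu=\lambda u$ on each edge. By symmetry of $q_e$, on the edge $e$ from $x$ to $y$ it is
$$Ef(z)=\frac{f(x)\varphi_e(1-z)+f(y)\varphi_e(z)}{s_e}.$$
Thus $-\partial Ef=Lf$, where
$$(Lf)(x)=d_xf(x)-\sum_{y\sim x}\frac{f(y)}{s_{xy}},\qquad d_x=\sum_{y\sim x}\frac{c_{xy}}{s_{xy}}.\tag{1}$$

Only finitely many different potentials occur, so $L$ is bounded on $\ell^2(V)$ and $\|Ef\|\asymp\|f\|$. Integration by parts gives
$$\operatorname{Im}\langle Lf,\bar f\rangle=-\operatorname{Im}\lambda\,\|Ef\|^2.$$
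Hence $G=L^{-1}$ exists and is analytic for $\lambda\in\mathbb C_+$. Its matrix $G(x,y)$ is symmetric, and $\langle Gf,f\rangle$ maps $\mathbb C_+$ into $\mathbb C_+$ for real $f\ne0$. By polarization, (C) applies to every entry of $G$, and likewise of $G_0$.

Let $R=(H-\lambda)^{-1}$, and let $R_D$ be the direct sum of the Dirichlet resolvents of the edges. Integration by parts gives $\partial R_Dw=E^{\top}w$, where $E^\top$ is the transpose. Therefore
$$R=R_D+EGE^{\top},\tag{2}$$
since the right side, applied to $w$, solves the equation and satisfies the Kirchhoff conditions. In particular,
$$(R_0w)(x)=\langle g_x,w\rangle,\qquad g_x:=E_0G_0\delta_x.$$

Let $W$ be multiplication by $q_e-q_0$, and put $T=W-WRW$. The function $u=g_y-RWg_y$ solves $-u''+q_eu=\lambda u$ on every edge. It is continuous, has vertex values in $\ell^2$, and satisfies $\partial u=-\delta_y$. So $u(x)=G(x,y)$. The resolvent identity $RW=R_0T$ now gives
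$$G(x,y)=G_0(x,y)-\langle g_x,Tg_y\rangle.\tag{3}$$

### The lattice

Label the vertices $a_n,b_n$ for $n\in\mathbb Z^2$, with $a_n$ adjacent to $b_n$, $b_{n-(1,0)}$ and $b_{n-(0,1)}$. Define the *level* by $h(a_n)=h(b_n)=n_1-n_2$. Each vertex $v$ has one neighbour on each of the levels $h(v)-1$, $h(v)$, $h(v)+1$. Calling the last one $v^+$, we get:

**(P)** *Every vertex $v$ has a neighbour $v^+$ such that $v^+$ and all its neighbours other than $v$ have level greater than $h(v)$.*

If $A$ is the adjacency matrix, then
$$L_0=(\mu-A)/s_0,\qquad \mu=3c_0(\lambda).$$
Call a real $\lambda$ *regular* if

- no $s_e(\lambda)$ vanishes,
- $\mu\in(-3,3)\setminus\{0,\pm1\}$, and
- all entries of $G$ and $G_0$ have finite limits at $\lambda+i0$.

Almost every $\lambda\in I$ is regular. Indeed, $W$ is relatively compact, so $I\subset\sigma(H_0)$. If $s_0\ne0$ and $|\mu|>3$, then $L_0$ is invertible and (2) shows that $\lambda\notin\sigma(H_0)$. The remaining exceptions form a null set, by (C) and because $\mu$ and the $s_e$ are nonconstant entire functions.

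By (2), $T$ involves only finitely many edges and finitely many entries of $G$. So at a regular $\lambda$ the limit $T(\lambda+i0)$ exists on continuous functions, and (3) holds for the boundary values.

### The scattering matrix

For $\zeta=(\xi,\eta)$ put $\zeta^n=\xi^{n_1}\eta^{n_2}$ and
$$\alpha=1+\xi+\eta,\qquad\beta=1+\xi^{-1}+\eta^{-1}.$$
At a regular energy, the Fermi curve is
$$M=\{\zeta:\ |\xi|=|\eta|=1,\ \alpha\beta=\mu^2\}.$$
It is infinite, because it separates the points of the torus where $\alpha\beta=|\alpha|^2$ equals $0$ and $9$. For $\zeta\in M$, the Bloch wave
$$\psi_\zeta(a_n)=\mu\zeta^n,\qquad\psi_\zeta(b_n)=\alpha\zeta^n$$
satisfies $A\psi_\zeta=\mu\psi_\zeta$. So $\Psi_\zeta=E_0\psi_\zeta$ is a generalized eigenfunction of $H_0$.

The scattering matrix is defined, as in [1, §5], by
$$S(\lambda)=1-2\pi i\,\mathcal F_0(\lambda)\,T(\lambda+i0)\,\mathcal F_0(\lambda)^*\quad\text{on }L^2(M).$$
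Here $(\mathcal F_0(\lambda)w)(\zeta)=\langle\overline{\Psi_\zeta},w\rangle$, up to a known nonvanishing normalizing factor. Since $\overline{\Psi_\zeta}=\Psi_{\bar\zeta}$, knowing $S(\lambda)$ is the same as knowing the continuous kernel
$$t(\zeta,\zeta')=\langle\Psi_\zeta,T(\lambda+i0)\Psi_{\zeta'}\rangle,\qquad\zeta,\zeta'\in M.$$

## 3. From the scattering matrix to the Green function

**Lemma 1.** *Let $\lambda$ be regular. If $f$ is finitely supported on $V$ and $\langle f,\psi_\zeta\rangle=0$ for all $\zeta\in M$, then $f=(\mu-A)u$ for some finitely supported $u$.*

*Proof.* Consider the polynomial
$$\xi\eta(\alpha\beta-\mu^2)=(1+\xi)\eta^2+\big((1+\xi)^2+(1-\mu^2)\xi\big)\eta+\xi(1+\xi)\tag{4}$$
as a quadratic in $\eta$. Its coefficients have no common factor, since $\mu^2\ne1$. Its discriminant is
$$\big((1+\xi)^2-(1+\mu)^2\xi\big)\big((1+\xi)^2-(1-\mu)^2\xi\big).$$
This has four distinct roots because $\mu\ne0,\pm1,\pm3$, so it is not a square. By Gauss's lemma, (4) is irreducible.

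Put $f_a=\sum f(a_n)\zeta^n$ and $f_b=\sum f(b_n)\zeta^n$. The Laurent polynomial $\mu f_a+\alpha f_b$ equals $\langle f,\psi_\zeta\rangle=0$ on the infinite set $M$. Two coprime polynomials in two variables have only finitely many common zeros. Hence
$$\mu f_a+\alpha f_b=(\mu^2-\alpha\beta)u_a$$
for some Laurent polynomial $u_a$. With $u_b=(f_b+\beta u_a)/\mu$ we get
$$f_a=\mu u_a-\alpha u_b,\qquad f_b=\mu u_b-\beta u_a.$$
In terms of coefficients, this is $f=(\mu-A)u$. ∎

Let $K\subset V$ be a finite set containing the endpoints of all perturbed edges, and let $N=\max_Kh$. Call a quantity *known* if it is determined by $q_0$, $K$ and the given $S(\lambda)$.

**Lemma 2.** *If $h(x),h(y)\ge N$, then $G(x,y)$ is known on $\mathbb C_+$.*

*Proof.* Fix a regular $\lambda\in I$ and evaluate everything at $\lambda+i0$. We claim that $G_0\delta_x|_K$ lies in the span of the vectors $\psi_\zeta|_K$, $\zeta\in M$. By finite-dimensional duality, it suffices to show that $\langle f,G_0\delta_x\rangle=0$ whenever $f\neq0$ is supported in $K$ and annihilates every $\psi_\zeta$.

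Write $f=(\mu-A)u$ by Lemma 1, and take $v\in\operatorname{supp}u$ of maximal level. By (P), $f(v^+)=-u(v)\ne0$. Hence $h(v)<h(v^+)\le N$, and so $u(x)=0$. Therefore
$$\langle f,G_0\delta_x\rangle=\langle u,(\mu-A)G_0\delta_x\rangle=s_0u(x)=0,$$
which proves the claim.

Choose $\zeta_1,\dots,\zeta_r\in M$ so that the $\psi_{\zeta_j}|_K$ form a basis of the span. Solve the finite linear system
$$G_0\delta_x=\sum_j\gamma_j(x)\psi_{\zeta_j}\quad\text{on }K,$$
which involves only $H_0$. Then $g_x=\sum_j\gamma_j(x)\Psi_{\zeta_j}$ on every perturbed edge, and likewise for $y$. So (3) becomes
$$G(x,y)=G_0(x,y)-\sum_{j,l}\gamma_j(x)\gamma_l(y)\,t(\zeta_j,\zeta_l).\tag{5}$$
This gives the boundary values of $G(x,y)$ almost everywhere on $I$. By (C), they determine $G(x,y)$ on $\mathbb C_+$. ∎

## 4. From the Green function to the potentials

Write $F_1\approx F_2$ if $F_1-F_2=O(|k|e^{-2\tau})$ uniformly in some half-plane $\tau\ge\tau_0$.

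**Lemma 3.** *For large $\tau_0$, $G$ continues analytically to $\tau\ge\tau_0$. For adjacent vertices $x,y$,*
$$\frac{G(x,y)}{G(x,x)G(y,y)}\approx\frac1{s_{xy}},\qquad\frac1{G(x,x)}\approx\sum_{w\sim x}\frac{c_{xw}}{s_{xw}}.\tag{6}$$

*Proof.* By (A), as $\tau\to\infty$,
$$1/s_e=O(|k|e^{-\tau}),\qquad c_e/s_e=-ik(1+o(1)),$$
uniformly in $\operatorname{Re}k$ and $e$. Write (1) as $L=D-B$ with $D=\operatorname{diag}(d_x)$. For large $\tau$ we have $|d_x|\asymp|k|$ and $\|D^{-1}B\|=O(e^{-\tau})$. The Neumann series therefore converges, and
$$G=D^{-1}+D^{-1}BD^{-1}+O(|k|^{-1}e^{-2\tau}).$$
Since $B$ has zero diagonal,
$$G(x,x)=\frac{1+O(e^{-2\tau})}{d_x},\qquad G(x,y)=\frac{1/s_{xy}+O(|k|e^{-2\tau})}{d_xd_y}.$$
Both formulas follow. ∎

**Lemma 4.** *Let $q,\tilde q$ be symmetric potentials. If $1/s\approx1/\tilde s$ or $c/s\approx\tilde c/\tilde s$, then $q=\tilde q$.*

*Proof.* Let $\Phi=\tilde s-s$ in the first case and $\Phi=c\tilde s-\tilde cs$ in the second. Multiplying the hypothesis by $s\tilde s=O(|k|^{-2}e^{2\tau})$ gives $\Phi=O(1/|k|)$ for $\tau\ge\tau_0$. For $0\le\tau\le\tau_0$, the same bound follows directly from (A). Thus the entire function $\Phi(\lambda)$ tends to zero at infinity, and $\Phi=0$ by Liouville's theorem.

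In either case $s$ and $\tilde s$ have the same zeros, since $c,s$ have no common zero and neither do $\tilde c,\tilde s$. Apply (B). ∎

**Proof of the Theorem.** Suppose $G(x,y)$ is known whenever $h(x),h(y)\ge n$. By Lemma 2, this holds for $n=N$.

*Step 1.* By the first formula in (6) and Lemma 4, the potential is known on every edge whose endpoints both have level at least $n$.

*Step 2.* Let $h(v)=n-1$ and $p=v^+$. By (P) and Step 1, the potentials on all edges at $p$ other than $pv$ are known. The second formula in (6) gives
$$\frac{c_{pv}}{s_{pv}}\approx\frac1{G(p,p)}-\sum_{x\sim p,\ x\ne v}\frac{c_{px}}{s_{px}}.\tag{7}$$
The right side is known, so $q_{pv}$ is known by Lemma 4.

*Step 3.* Row $p$ of the identity $LG=1$ reads
$$G(v,y)=s_{pv}\Big(d_pG(p,y)-\delta_{py}-\sum_{x\sim p,\ x\ne v}\frac{G(x,y)}{s_{px}}\Big),\tag{8}$$
and all its coefficients are now known. It gives $G(v,y)$ for all $v$ of level $n-1$ and all $y$ of level at least $n$. Since $G$ is symmetric, the right side of (8) is then also known when $h(y)=n-1$. Hence $G(x,y)$ is known whenever $h(x),h(y)\ge n-1$.

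By downward induction on $n$, every $q_e$ is known. If two families of potentials have the same scattering data, choose one $K$ that serves for both. It follows that the families coincide. ∎

## 5. Explicit reconstruction

The proof reaches each edge after finitely many uses of (5)–(8) and the analytic continuation in Lemma 2. It remains to make Lemma 4 explicit. That is, we must compute $q$ from a function $F$, analytic for large $\tau$, with $F\approx1/s$ or $F\approx c/s$.

We use the Gelfand–Levitan method [13], in the following form. Let $\lambda_n$ be the Dirichlet eigenvalues and $\rho_n=\|\varphi(\cdot,\lambda_n)\|^{-2}$. For $u\in C_c^\infty(0,1)$ put $\hat u(\lambda)=\int_0^1u(z)k^{-1}\sin kz\,dz$. The identity
$$\sum_n\rho_n\hat u(\lambda_n)\hat w(\lambda_n)=\int_0^1uw\,dz+\iint\Omega(z,z')u(z)w(z')\,dz\,dz'\tag{9}$$
defines a continuous kernel $\Omega$ on $(0,1)^2$. The linear equation
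$$\mathcal K(z,z')+\Omega(z,z')+\int_0^z\mathcal K(z,r)\Omega(r,z')\,dr=0\qquad(0<z'\le z)$$
has a unique solution, and $q(z)=2\frac{d}{dz}\mathcal K(z,z)$.

So it suffices to compute the left side of (9). Let a dot denote $d/d\lambda$. Integrating $(\dot\varphi\varphi'-\varphi\dot\varphi')'=\varphi^2$ gives $\rho_n^{-1}=\dot s(\lambda_n)c(\lambda_n)$. Each eigenfunction is even or odd about $1/2$, so $c(\lambda_n)=\pm1$. Hence
$$\rho_n=1/|\dot s(\lambda_n)|=\operatorname{Res}_{\lambda_n}(c/s).\tag{10}$$

For sufficiently large $\tau_0$, put
$$J[\Phi]=\frac i\pi\int_{\mathbb R+i\tau_0}\Phi(k^2)\,k\,dk.$$
This is $\frac1{2\pi i}\int\Phi\,d\lambda$, taken counterclockwise along a parabola around $(-\tau_0^2,\infty)$. If $\Phi$ is analytic and $O(|k|^{-3})$ for $\tau\ge\tau_0$, then $J[\Phi]=0$, by closing the $k$-contour upwards.

*Case $F\approx1/s$.* Here $sF=1+O(e^{-\tau})$, so $1/F-s=O(1/|k|)$. For $\lambda'$ inside the parabola, Cauchy's formula and (A) give
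$$s(\lambda')=J\Big[\frac{s}{\lambda-\lambda'}\Big]=J\Big[\frac1{(\lambda-\lambda')F}\Big].$$
This yields the $\lambda_n$, and the $\rho_n$ by (10).

*Case $F\approx c/s$.* Integration by parts gives $\hat u,\hat w=O(|k|^{-2}e^\tau)$, so $\hat u\hat w\,(F-c/s)=O(|k|^{-3})$. By (A), $c/s=O(|k|)$ on the segments $\operatorname{Re}k=\pm(m+\frac12)\pi$, $0\le\tau\le\tau_0$, for large integers $m$. Closing the parabola along these segments and using (10), we get
$$\sum_n\rho_n\hat u(\lambda_n)\hat w(\lambda_n)=J[\hat u\hat w\,c/s]=J[\hat u\hat wF].$$

This completes the reconstruction.

## 6. Square and triangular lattices

It is remarked in [1] that the theorem also holds for these two lattices. Our proof depends on the shape of the lattice only through (P) and Lemma 1.

In both cases $V=\mathbb Z^2$ and $\mu=c_0\deg$, where $\deg$ is the vertex degree. The Bloch waves are $\zeta^n$ with $\sigma(\zeta)=\mu$, where $\sigma$ is the symbol of $A$. In the definition of a regular energy, take $\mu$ in the interior of the spectrum of $A$, outside the finite sets listed below. Lemma 1 is then simply division by $\sigma-\mu$, so it suffices to check that $\xi\eta(\sigma-\mu)$ is irreducible.

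*Square lattice.* Property (P) holds with $h(n)=n_1$ and $v^+=v+(1,0)$. The polynomial is $\xi\eta^2+(\xi^2-\mu\xi+1)\eta+\xi$. Its coefficients are coprime. Its discriminant $\prod_\pm(\xi^2-(\mu\pm2)\xi+1)$ has four distinct roots for $\mu\ne0,\pm4$.

*Triangular lattice.* The neighbours of $0$ are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. Property (P) holds with $h(n)=n_1-n_2$ and $v^+=v+(1,-1)$. Since $\sigma=\alpha\beta-3$, the polynomial is (4) with $\mu^2$ replaced by $\mu+3$. It is irreducible for $\mu\ne-3,-2,6$.

Thus the Theorem holds for both lattices.
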